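\documentclass[prd,onecolumn,nofootinbib,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks
\newcommand{\di}{\mathrm{i}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\nn}{\nonumber}
\newcommand{\mup}{\widetilde{\mu}_+}
\newcommand{\mum}{\widetilde{\mu}_-}
\newcommand{\sgp}{\widetilde{\sigma}_+}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Adiabatic tides in compact binaries on quasi-elliptic orbits:\\
Memory, tails and inspiral at arbitrary eccentricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The radiation of eccentric binaries with adiabatic tides is known at relative 2.5 post-Newtonian (PN) order, but without memory and with tails truncated in eccentricity. We compute the nonlinear memory with no eccentricity expansion. The terms oscillating on the orbital timescale are obtained through relative 2.5PN order, and the secular and precession-driven terms at their leading tidal order. The latter enter the $(2,2)$ mode at relative 0.5PN order, ahead of the tails. We show that memory leaves the averaged angular momentum flux unchanged through relative 2.5PN order, which completes that flux, and we give its first nonzero tidal contribution. We then derive in closed form the $e\to1$ limit of the leading tidal tails. The existing resummation misses one coefficient of each flux by 5--6\% in this limit. We isolate the responsible term exactly, at both tail orders, and reduce the leading-order discrepancy to about $10^{-6}$. Finally, we integrate the leading-order tidal inspiral analytically for all $e<1$.
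\end{abstract}

\maketitle

\section{Introduction}

Several analyses of the neutron star--black hole event GW200105 favor an eccentric orbit~\cite{Morras25}, and third-generation detectors should observe many more binaries containing neutron stars. Waveform models therefore need to describe eccentricity and tides together.

For circular orbits, adiabatic tides are known at relative 2.5PN order~\cite{HFB,Dones}. The eccentric motion was solved to this order in Ref.~\cite{PaperI}, and Henry~\cite{Henry} derived the corresponding fluxes and modes. Eccentric tidal terms have since been included in the phasing of a PN model~\cite{Markin}, and the instantaneous ones have been transcribed into the effective-one-body formalism~\cite{JainGamba}. Reference~\cite{Henry} has three limitations which, to our knowledge, remain. Memory is omitted from the modes and from the angular momentum flux, although it affects the waveform at leading order. The tail fluxes are resummed from a series truncated at $\cO(e^{14})$, with an ansatz tested only for point masses. The secular equations are solved numerically.

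More is known without tides. The secular (DC) memory of eccentric binaries was derived by Favata~\cite{Favata}. Ebersold \emph{et al.}~\cite{Ebersold} extended it to 3PN order at small eccentricity and found oscillatory terms enhanced by the slowness of the periastron advance; see also Refs.~\cite{HenryKhalil,EccMem}. The memory term in the angular momentum flux was discussed in Refs.~\cite{Arun09,LoutrelYunes,Trestini}. Tails were written as sums over harmonics in Refs.~\cite{BlanchetSchafer,Arun08}, expanded at large eccentricity in Refs.~\cite{LoutrelYunes,LiuCao}, and evaluated on parabolic orbits by Cho~\cite{Cho}. The leading inspiral was integrated by Peters~\cite{Peters}. Tidal corrections to the eccentric phase were studied analytically, in powers of the initial eccentricity, in Ref.~\cite{Bernaldez}.

The present paper addresses the three limitations. Its main results are the memory modes~\eqref{eq:DC} and~\eqref{eq:osc}--\eqref{eq:gammas}, the memory term~\eqref{eq:Gmem} in the angular momentum flux, the tail formulas~\eqref{eq:parab} and~\eqref{eq:split}, and the inspiral solution~\eqref{eq:pofs}. Together with Ref.~\cite{Henry}, they complete the averaged fluxes through relative 2.5PN order and the waveform through relative 0.5PN order. The only parts of the 2.5PN waveform still missing are PN corrections to the DC and precession-driven memory.

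Section~\ref{sec:form} sets up the motion and the memory sources. Section~\ref{sec:flux} treats the fluxes and the secular evolution, Sec.~\ref{sec:modes} the memory, and Sec.~\ref{sec:phase} the phasing. The parabolic integrals are evaluated in the Appendix.

\section{General formalism and earlier results}\label{sec:form}

\subsection{Notations and conventions}

We set $G=c=M=1$ and follow the conventions of Ref.~\cite{Henry}. Thus $\nu=m_1m_2$, $\delta=m_1-m_2$, and
$\widetilde\mu_\pm=\frac12\bigl(\frac{m_2}{m_1}\mu^{(2)}_1\pm\frac{m_1}{m_2}\mu^{(2)}_2\bigr)$,
where $\mu_A^{(2)}$ are the mass quadrupole polarizabilities. The current quadrupole analogue is $\sgp$. We work to linear order in these constants. The mean motion is $n$, the mean anomaly is $l$, the phase advances by $2\pi K=2\pi(1+k)$ per radial period, and $x=(Kn)^{2/3}$. The time eccentricity $e_t$ is defined by the Kepler equation~\cite{PaperI}
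\begin{equation}\label{eq:kepler}
l=u-e_t\sin u+\zeta\,(v-u)+\sum_j f_{jv}\sin jv\,,
\end{equation}
where $u$ and $v$ are the eccentric and true anomalies. We write $\eta=\sqrt{1-e_t^2}$ and $\epsilon=x/\eta^2$. A tidal term is of relative $N$PN order if it scales as $x^{5+N}$ times the leading point-mass term. The averaged energy flux is
\begin{equation}\label{eq:norm}
\langle\cF\rangle=\frac{32}{5}\nu^2\eta^3\epsilon^{5}\sum_{N\le5/2}\pi_N\,\epsilon^N\Bigl[\cF_N+\frac{6}{\nu}\,\epsilon^5\,\cF_{5+N}\Bigr]\,,
\end{equation}
with $\pi_N=\pi$ for half-integer $N$ and $\pi_N=1$ otherwise. The angular momentum flux $\langle\cG\rangle$ has the same form, with coefficients $\cG_N$ and $\epsilon^{7/2}$ in the prefactor. All these coefficients are listed in Appendix~B of Ref.~\cite{Henry}.

\subsection{The conservative motion}

At leading order, the Lagrangian and the quadrupole moment are~\cite{HFB}
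\begin{equation}
\frac{L}{\nu}=\frac{\dot{\bm x}^2}{2}+\frac1r+\frac{3\mup}{r^6}\,,\qquad
\mathrm I_{ij}=\Bigl[\nu r^2+\frac{3(\mup+\delta\,\mum)}{r^3}\Bigr]n^{\langle ij\rangle}\,.
\end{equation}
Let $\nu E$ be the energy and $\nu\sqrt p$ the angular momentum. We define
\begin{equation}
\alpha=\frac{3\mup}{p^5}\,,\qquad \beta=\frac{3(\mup+\delta\,\mum)}{\nu p^5}\,,\qquad s\equiv e^2=1+2Ep+2\alpha\,.
\end{equation}
The eccentricity $e$ depends only on conserved quantities and vanishes on circular orbits. Inside tidal terms, $s$ and $e_t^2$ need not be distinguished. With $y=p/r$ and $y'=\dd y/\dd\phi$,
\begin{equation}\label{eq:binet}
y'^2=2Ep+2y-y^2+2\alpha y^6\,,\qquad y''=1-y+6\alpha y^5\,.
\end{equation}
Dividing $y^6$ by $y^2-2y+\eta^2$ gives
\begin{gather}
y'^2=(y_+-y)(y-y_-)(1-2\alpha Q)\,,\nn\\
Q(y)=y^4+2y^3+(4-\eta^2)y^2+(8-4\eta^2)y+16-12\eta^2+\eta^4\,,\label{eq:fact}\\
y_++y_-=2+2\alpha(32-32\eta^2+6\eta^4)\,,\qquad y_+y_-=-2Ep\,[1+2\alpha Q(0)]\,.\nn
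\end{gather}
Set $y=y_+\cos^2\frac v2+y_-\sin^2\frac v2$ and $T=t/p^{3/2}$. Then $\dd\phi=(1+\alpha Q)\dd v$ and $\dd T=\dd\phi/y^2$. Integrating, we find
\begin{equation}\label{eq:K}
K=1+15\alpha\Bigl(1+\frac32s+\frac18s^2\Bigr)\,,\qquad \zeta=\frac32\alpha\eta^3(4+s)\,,\qquad n=(-2E)^{3/2}(1-\zeta)\,,
\end{equation}
and $e_t=\frac{y_+-y_-}{y_++y_-}\bigl[1-\zeta-\alpha\eta^2(8-4\eta^2)\bigr]$. The variables $(p,s)$ and $(x,e_t)$ are therefore related by
\begin{subequations}\label{eq:map}
\begin{align}
p&=\frac{\eta^2}{x}\Bigl[1+\alpha\Bigl(12+27s+\frac{13}{4}s^2\Bigr)-\alpha\eta(4+s)(1+2s)\Bigr]\,,\\
e_t^2&=s\bigl[1+2\alpha(5-5s-s^2)-3\alpha\eta^3(4+s)\bigr]\,.
\end{align}
\end{subequations}
We also use the angle $\chi=\phi/K$, counted from a periastron. In terms of it, the solution of Eq.~\eqref{eq:binet} is a trigonometric polynomial,
\begin{align}\label{eq:ychi}
y=1+e\cos\chi+\alpha\Bigl[&6+30s+\frac{45}{4}s^2+e\Bigl(15+\frac{135}{8}s+\frac54s^2\Bigr)\cos\chi-(10s+5s^2)\cos2\chi\nn\\
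&-e^3\Bigl(\frac{15}{8}+\frac{15}{64}s\Bigr)\cos3\chi-\frac{e^4}{4}\cos4\chi-\frac{e^5}{64}\cos5\chi\Bigr]\,.
\end{align}

\subsection{Quadrupole moment and memory sources}

Let $\partial=\dd/\dd T=y^2\,\dd/\dd\phi$. For $m=0,2$, define $Z_m=(y^{-2}+\beta y^3)\ex^{\di m\phi}$ and $z_m=\partial^3Z_m$. Equation~\eqref{eq:binet} gives
\begin{equation}\label{eq:z}
z_m=y^2(y'A_m+\di mB)\,\ex^{\di m\phi}\,,\qquad \partial^2Z_2=(C_1+\di y'C_2)\,\ex^{2\di\phi}\,,
\end{equation}
with the real polynomials
\begin{align}
A_m&=2-48\alpha y^5+\beta\bigl[-60\eta^2y^4+162y^5-15(7+m^2)y^6\bigr]\,,\nn\\
B&=-4y-24\alpha y^6+\beta\bigl[-60\eta^2y^5+131y^6-75y^7\bigr]\,,\\
C_1&=4Ep+2y-4y^2-8\alpha y^6+\beta\bigl[-12\eta^2y^5+27y^6-19y^7\bigr]\,,\qquad C_2=-4y+16\beta y^6\,.\nn
\end{align}
Let $\bm l$ be the normal to the orbit and $\bm{\mathfrak m}=(\bm e_x+\di\bm e_y)/\sqrt2$. With a bar for complex conjugation,
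\begin{equation}\label{eq:I3}
\mathrm I^{(3)}_{ij}=\frac{\nu}{2p^{5/2}}\bigl(\bar z_2\,\mathfrak m^i\mathfrak m^j+z_2\,\bar{\mathfrak m}^i\bar{\mathfrak m}^j-z_0\,l^{\langle ij\rangle}\bigr)\,.
\end{equation}
The leading memory terms of the radiative moments obey
$\dot{\mathrm U}^{\rm mem}_{ij}=-\frac27\mathrm I^{(3)}_{a\langle i}\mathrm I^{(3)}_{j\rangle a}$ and
$\dot{\mathrm U}^{\rm mem}_{ijkl}=\frac25\mathrm I^{(3)}_{\langle ij}\mathrm I^{(3)}_{kl\rangle}$.
For $m\ge0$ their contribution to the modes is~\cite{Blanchet,Henry}
\begin{equation}
h_{\ell m}=-\frac{2(-\sqrt2)^m}{R}\sqrt{\frac{4\pi(\ell+1)(\ell+2)}{\ell(\ell-1)(2\ell+1)(\ell+m)!\,(\ell-m)!}}\;\bar{\mathfrak m}^{\langle M}l^{L-M\rangle}\,\mathrm U_L\,.
\end{equation}
We normalize $h_{\ell m}=\frac{8\nu}{R}\sqrt{\frac\pi5}\,\hat h_{\ell m}$, with $\hat h_{\ell m}=xH_{\ell m}\ex^{-\di m\phi}$. Inserting Eq.~\eqref{eq:I3} yields $\dd\hat h^{\rm mem}_{\ell m}/\dd t=\nu p^{-5}S_{\ell m}$, where
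\begin{equation}\label{eq:S}
S_{20}=-\frac{3|z_2|^2-z_0^2}{42\sqrt6}\,,\quad S_{40}=-\frac{|z_2|^2+2z_0^2}{2520\sqrt2}\,,\quad
S_{22}=12\sqrt5\,S_{42}=\frac{z_0\bar z_2}{42}\,,\quad S_{44}=-\frac{\bar z_2^{\,2}}{144\sqrt{35}}\,.
\end{equation}

\section{Radiated fluxes and secular evolution}\label{sec:flux}

\subsection{Instantaneous part}

We write the losses per radial period, including the leading tails, as
\begin{equation}
\Delta E_{\rm rad}=\frac{64\pi\nu^2}{5p^{7/2}}\Bigl(f+\frac{\pi f^{\rm T}}{p^{3/2}}\Bigr)\,,\qquad
\Delta J_{\rm rad}=\frac{64\pi\nu^2}{5p^{2}}\Bigl(g+\frac{\pi g^{\rm T}}{p^{3/2}}\Bigr)\,.
\end{equation}
Every such function is split as $f=f_0+\alpha f_\alpha+\beta f_\beta$. With $c_2=1/2$ and $c_0=1/6$, the quadrupole formulas read
$64\pi f=\sum_mc_m\oint|z_m|^2\dd T$ and $64\pi g=\oint{\rm Im}(z_2\,\partial^2\bar Z_2)\,\dd T$.
In the variable $v$ the integrands are polynomials in $\cos v$, and we obtain
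\begin{align}
f_0&=1+\tfrac{73}{24}s+\tfrac{37}{96}s^2\,,\qquad g_0=1+\tfrac78s\,,\nn\\
f_\alpha&=51+\tfrac{4229}{8}s+\tfrac{15239}{16}s^2+\tfrac{4865}{12}s^3+\tfrac{47495}{1536}s^4\,,\nn\\
f_\beta&=2+\tfrac{211}{4}s+\tfrac{3369}{16}s^2+\tfrac{6275}{32}s^3+\tfrac{10355}{256}s^4+\tfrac{225}{256}s^5\,,\label{eq:fg}\\
g_\alpha&=39+\tfrac{1959}{8}s+\tfrac{7755}{32}s^2+\tfrac{2645}{64}s^3+\tfrac{15}{32}s^4\,,\nn\\
g_\beta&=2+\tfrac{117}{4}s+\tfrac{915}{16}s^2+\tfrac{635}{32}s^3+\tfrac{165}{256}s^4\,.\nn
\end{align}
Multiplying the losses by $n/2\pi$ and using Eqs.~\eqref{eq:map} returns $\cF_5$ and $\cG_5$ of Ref.~\cite{Henry}. The square roots found there come only from the change of variables. For the memory we also need the $m=0$ part of $f$,
\begin{align}\label{eq:fax}
192f^{\rm ax}={}&2s+\tfrac12s^2-\alpha\bigl(42s+399s^2+385s^3+\tfrac{1645}{32}s^4\bigr)\nn\\
&-\beta\bigl(6s+99s^2+195s^3+\tfrac{1065}{16}s^4+\tfrac{135}{64}s^5\bigr)\,.
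\end{align}

\subsection{Tail part}

\subsubsection{Parabolic limit}

Let $P$ be the radial period in the time $T$. The function $z_m$ contains the frequencies $\omega_{mj}=2\pi(j+mk)/P$, $j\in\mathbb Z$. The tail multiplies the flux at physical frequency $\omega$ by $1+2\pi|\omega|$~\cite{BlanchetSchafer,Arun08}. With $\tilde z_{mj}=\int_{-P/2}^{P/2}z_m\ex^{-\di\omega_{mj}T}\dd T$, we thus have, for every $e<1$,
\begin{equation}\label{eq:sums}
f^{\rm T}=\frac{1}{32\pi P}\sum_{m,j}c_m|\omega_{mj}|\,|\tilde z_{mj}|^2\,,\qquad
g^{\rm T}=\frac{1}{32\pi P}\sum_j{\rm sign}(\omega_{2j})\,|\tilde z_{2j}|^2\,.
\end{equation}

We first show that the limit $E\to0$ commutes with the tidal expansion at fixed $Ep$. Take $e\ge1/2$ and $|T|\le P/2$; all bounds below are uniform in $e$. By Eq.~\eqref{eq:fact}, the $\alpha$-derivatives at fixed $v$ of $\ln y$, $\ln|y'|$, $\ln(\dd T/\dd v)$ and $\phi$ are bounded. The time shift at fixed $v$ is therefore $\cO(\alpha|T|)$. Moreover, $y'=\cO(y^{1/2})$ and $y=\cO[(1+|T|)^{-2/3}]$. It follows from Eq.~\eqref{eq:z} that $\partial^qz_m$, and its first derivatives in $\alpha$ and $\beta$ at fixed $T$, are $\cO[(1+|T|)^{-5/3-q}]$. They converge pointwise to their parabolic values.

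Next, $\dd P/\dd\alpha=3\pi(4+s)$ is bounded. Hence $T\,\dd\omega_{mj}/\dd\alpha$ is $\cO(1+|\omega_{mj}|)$ and tends to zero at fixed $T$ and frequency. We may integrate $\tilde z_{mj}$ by parts repeatedly, since the boundary terms cancel by quasi-periodicity. So $\tilde z_{mj}$ and its tidal derivatives are bounded and decay faster than any power of the frequency. The sums~\eqref{eq:sums} and their tidal derivatives are thus dominated Riemann sums of mesh $2\pi/P\to0$, and they converge to the parabolic integrals.

Passing to $e_t$ also changes $Ep$ by a relative amount $\cO(\alpha)$. This does not affect the limit. The induced change of $z_m$ obeys the same bounds and vanishes at fixed $T$. The rescaling of the mesh produces the Riemann sum of a total frequency derivative, in which $\omega\,\dd\tilde z/\dd\omega$ is controlled by one more integration by parts.

The parabolic integrals are computed in the Appendix. At $E=0$,
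\begin{subequations}\label{eq:parab}
\begin{align}
f^{\rm T}_0&=\frac{2656\sqrt3}{27\pi}\,,\qquad f^{\rm T}_\beta=\frac{283648\sqrt3}{11\pi}-\frac{7454720}{2187}\,,\\
f^{\rm T}_\alpha&=\frac{7136699\sqrt3}{616\pi}+\frac{14679389425}{708588}+\frac{75075}{8\pi}{\rm Ti}_2(\sqrt3)\,,\\
g^{\rm T}_0&=\frac{32\sqrt3}{\pi}\,,\qquad g^{\rm T}_\beta=\frac{44288\sqrt3}{9\pi}-\frac{41000960}{59049}\,,\\
g^{\rm T}_\alpha&=\frac{1987819\sqrt3}{1008\pi}+\frac{745641755}{157464}+\frac{74025}{16\pi}{\rm Ti}_2(\sqrt3)\,,
\end{align}
\end{subequations}
where ${\rm Ti}_2(a)=\int_0^a\arctan b\,\dd b/b$ and ${\rm Ti}_2(\sqrt3)=\frac\pi6\ln3+\frac56{\rm Cl}_2(\frac\pi3)\simeq1.4210167$. The point-mass limits were known~\cite{LoutrelYunes}; the tidal ones are new.

Write $\cF_{6.5}=\nu\mup\cF^\alpha+(\mup+\delta\,\mum)\cF^\beta$, and similarly for $\cG_{6.5}$. As $e_t\to1$, we have $K\to1+\frac{315}{8}\alpha$ and $p\,\epsilon\to1+\frac{169}{4}\alpha$. The tail fluxes scale as $np^{-5}$ and $np^{-7/2}$, with $n=x^{3/2}/K$, so
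\begin{equation}\label{eq:limits}
2\cF^\alpha\to f^{\rm T}_\alpha-\frac{2005}{8}f^{\rm T}_0\,,\qquad 2\cG^\alpha\to g^{\rm T}_\alpha-\frac{749}{4}g^{\rm T}_0\,,\qquad 2\cF^\beta\to f^{\rm T}_\beta\,,\qquad 2\cG^\beta\to g^{\rm T}_\beta\,.
\end{equation}
Table~\ref{tab} compares these limits with the polynomials of Ref.~\cite{Henry}. The latter are accurate for $\cF^\beta$ and $\cG^\beta$, but overshoot $\cF^\alpha$ by 5.7\% and $\cG^\alpha$ by 4.7\%.

\begin{table}[h]
\begin{tabular}{|c||c|c|c|c|}\hline
 & $\cF^\alpha$ & $\cG^\alpha$ & $\cF^\beta$ & $\cG^\beta$\\\hline\hline
Exact limit, Eq.~\eqref{eq:limits} & 8878.058 & 2305.850 & 5404.008 & 1009.337\\\hline
Resummation of Ref.~\cite{Henry} & 9380.456 & 2415.259 & 5404.008 & 1009.337\\\hline
Resummation~\eqref{eq:split} & 8878.063 & 2305.853 & 5404.008 & 1009.337\\\hline
\end{tabular}
\caption{Leading tidal tail coefficients at $e_t=1$.}\label{tab}
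\end{table}

\subsubsection{Resummed tail fluxes}

Reference~\cite{Henry} notes that its resummation is ambiguous, because terms proportional to $\eta$ may be present. We now determine the terms of this kind that the parametrization generates.

Define $\hat n=n/(1-\zeta)$, $\hat e=e_t/(1-\zeta)$ and $\hat x=(K\hat n)^{2/3}$. Equation~\eqref{eq:kepler} becomes $t=(u-\hat e\sin u)/\hat n$ plus terms in $v$. Through relative 1PN order, $\dot r^2$ and $r^2\dot\phi$ are polynomials in $1/r$. Factorizing as in Eq.~\eqref{eq:fact} gives
\begin{equation}
\dd T=\frac{[b_0+b_1y+y^2b(y)]\,|\dd y|}{y^2\sqrt{(y_+-y)(y-y_-)}}\,,
\end{equation}
where $b(y)$ is a polynomial. Its coefficients, as well as $b_0$, $b_1$, $K$, $y_++y_-$ and $y_+y_-/(Ep)$, are polynomials in $Ep$ at each order. The $b_0$ and $b_1$ terms integrate to $(u-\hat e\sin u)/\hat n$, and $b(y)$ gives the terms in $v$. Consequently $E/\hat x$ and $Ep/(1-\hat e^2)$ contain no square root when expressed in $(\hat x,\hat e)$, while $\zeta$ is $\eta^3$ times a polynomial in $\epsilon$ and $e_t^2$.

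Let $\hat\cF=\hat n\,\Delta E_{\rm rad}/2\pi$. The point-mass part of $\zeta$ starts at 2PN order, so it does not enter the tails at the orders considered. To first order in $\zeta$,
\begin{equation}\label{eq:rule}
\langle\cF\rangle=(1-\zeta)\hat\cF(\hat x,\hat e)=\hat\cF(x,e_t)+\zeta\Bigl(\frac23x\frac{\partial}{\partial x}+e_t\frac{\partial}{\partial e_t}-1\Bigr)\langle\cF\rangle_{\rm pp}\,,
\end{equation}
where ``pp'' denotes the point-mass flux. The same holds for $\langle\cG\rangle$. In the rest of this subsection $s$ stands for $e_t^2$. The operator in Eq.~\eqref{eq:rule} acts on $\cF_N$ as $\eta^{-2}\cD_{7+2N}$ and on $\cG_N$ as $\eta^{-2}\cD_{4+2N}$, with
\begin{equation}
\cD_w=\frac w3(1+2s)+2s(1-s)\frac{\dd}{\dd s}\,.
\end{equation}

Write $\zeta=6\eta^3\epsilon^5(\zeta_0+\epsilon\,\zeta_1)$, where $\zeta_0=\frac34\mup(4+s)$ by Eq.~\eqref{eq:K}. The instantaneous losses are polynomials in $Ep$. The coefficient of $\eta$ in the known function $\cG_6$ must therefore equal $\nu(\zeta_0\cD_6\cG_1+\zeta_1\cD_4\cG_0)$. The division by $\cD_4\cG_0=(16+67s+7s^2)/12$ leaves no remainder, and gives
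\begin{align}
\zeta_1={}&\mup\Bigl[\frac{63}{2}+87s+\frac{129}{16}s^2-\nu\Bigl(\frac{25}{2}+\frac{165}{4}s+\frac{85}{16}s^2\Bigr)\Bigr]\nn\\
&+\frac{25}{16}(\mup+\delta\,\mum)(4+3s)+\frac{15}{2}\sgp(8+12s+s^2)\,.
\end{align}
As a check, $\nu(\zeta_0\cD_9\cF_1+\zeta_1\cD_7\cF_0)$ reproduces the coefficient of $\eta$ in $\cF_6$.

Applied to the tails, Eq.~\eqref{eq:rule} gives
\begin{subequations}\label{eq:split}
\begin{align}
\cF_{6.5}&=\hat\cF_{6.5}+\nu\eta\,\zeta_0\cD_{10}\cF_{1.5}\,,&
\cF_{7.5}&=\hat\cF_{7.5}+\nu\eta\,(\zeta_0\cD_{12}\cF_{2.5}+\zeta_1\cD_{10}\cF_{1.5})\,,\\
\cG_{6.5}&=\hat\cG_{6.5}+\nu\eta\,\zeta_0\cD_{7}\cG_{1.5}\,,&
\cG_{7.5}&=\hat\cG_{7.5}+\nu\eta\,(\zeta_0\cD_{9}\cG_{2.5}+\zeta_1\cD_{7}\cG_{1.5})\,.
\end{align}
\end{subequations}
The terms in $\eta$ are fixed by point-mass functions, to all orders in eccentricity. Only the hatted functions should be truncated. Their series through $s^7$ follow by subtraction from those of Ref.~\cite{Henry}. At leading order $\cF^\beta$ and $\cG^\beta$ are unchanged, and
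\begin{align}
\hat\cF^\alpha={}&-24+543.48958s+3222.91667s^2+3878.25027s^3+1191.72109s^4\nn\\
&+65.67139s^5-0.00027s^6+0.01418s^7\,,\\
\hat\cG^\alpha={}&-12+417.5s+1174.89063s^2+671.82357s^3+54.11704s^4\nn\\
&-0.51453s^5+0.02478s^6+0.01166s^7\,.
\end{align}
At $e_t=1$ these polynomials match the exact limits to $6\times10^{-7}$ and $1.2\times10^{-6}$ (Table~\ref{tab}). Nothing has been fitted, so the agreement tests both Eqs.~\eqref{eq:parab} and the series of Ref.~\cite{Henry}.

We have no exact limit at the next order, but the subtraction again cancels most of the last known coefficient. From $\cF_{7.5}$ to $\hat\cF_{7.5}$, the coefficient of $\nu\mup s^7$ goes from $-3690.4$ to $0.7$, that of $\nu^2\mup s^7$ from $3117.9$ to less than $0.1$, and that of $\nu\sgp s^7$ from $-2954.4$ to $-11.9$.

\subsection{Secular evolution of the orbital elements}\label{sec:sec}

At leading order, the balance equations give the changes per radial period
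\begin{equation}
\Delta p=-\frac{128\pi\nu}{5p^{3/2}}\,g\,,\qquad \Delta s=-\frac{128\pi\nu}{5p^{5/2}}\,s\rho\,,\qquad s\rho=f+(s-1-12\alpha)g\,.
\end{equation}
From Eqs.~\eqref{eq:fg}, $\rho_0=(304+121s)/96$ and
\begin{align}
\rho_\alpha&=\tfrac{1249}{4}+\tfrac{30559}{32}s+\tfrac{116435}{192}s^2+\tfrac{110255}{1536}s^3+\tfrac{15}{32}s^4\,,\nn\\
\rho_\beta&=\tfrac{51}{2}+\tfrac{1461}{8}s+\tfrac{3735}{16}s^2+\tfrac{7635}{128}s^3+\tfrac{195}{128}s^4\,.
\end{align}

Consider a quantity that changes by $-\frac{128\pi\nu}{5}p^{q-5/2}(\Sigma_0+\alpha\Sigma_\alpha+\beta\Sigma_\beta)$ per period. Since $\alpha$ and $\beta$ scale as $p^{-5}$, it equals a constant plus $p^q(\Xi_0+\alpha\Xi_\alpha+\beta\Xi_\beta)$, provided that, for $a=\alpha,\beta$,
\begin{gather}
L_q\Xi_0=96\Sigma_0\,,\qquad L_{q-5}\Xi_a=96\Bigl(\Sigma_a-q\,g_a\Xi_0-s\rho_a\frac{\dd\Xi_0}{\dd s}\Bigr)\,,\label{eq:transport}\\
L_q=s(304+121s)\frac{\dd}{\dd s}+q(96+84s)\,.\nn
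\end{gather}
Now $L_qs^j=(304j+96q)s^j+(121j+84q)s^{j+1}$. Unless $-6q/19$ is a non-negative integer, which does not occur below, $L_q$ has a unique inverse on power series:
\begin{equation}\label{eq:inverse}
L_q^{-1}s^j=\frac{s^j}{304j+96q}\;{}_2F_1\Bigl(1,\,j+\frac{84q}{121};\,j+1+\frac{6q}{19};\,-\frac{121s}{304}\Bigr)\,.
\end{equation}
The only finite singular points of $L_q$ are $s=0$ and $s=-304/121$. For polynomial $\Sigma$, the series $\Xi_0$ and $\Xi_a$ thus converge for $|s|<304/121$. On the whole range $0\le e\le1$ their convergence is geometric, with asymptotic rate at most $121/304<0.4$.

To relate $p$ and $s$, we perturb Peters' solution~\cite{Peters},
\begin{subequations}\label{eq:pofs}
\begin{equation}
p=p_*\,s^{6/19}\Bigl(1+\frac{121}{304}s\Bigr)^{870/2299}\bigl[1+\alpha U_\alpha(s)+\beta U_\beta(s)\bigr]\,,
\end{equation}
with $p_*$ constant. The equation $\dd\ln p/\dd s=g/(s\rho)$ becomes $L_{-5}U_a=96(g_a-g_0\rho_a/\rho_0)$. The product $\rho_0U_a$ then obeys a two-term recurrence whose source is the polynomial $\sum_jN_{aj}s^j=96(\rho_0g_a-g_0\rho_a)$. Its solution is
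\begin{equation}
U_a=\frac{1}{\rho_0}\sum_{j=0}^5\frac{N_{aj}\,s^j}{304j-480}\;{}_2F_1\Bigl(1,\,j-\frac{541}{121};\,j-\frac{11}{19};\,-\frac{121s}{304}\Bigr)\,.
\end{equation}
\end{subequations}
With Eqs.~\eqref{eq:map}, this gives $x(e_t)$ in closed form for all eccentricities. The values $U_\alpha(0)=453/38$ and $U_\beta(0)=23/19$ imply $\dd\ln e_t/\dd\ln x\to-\frac{19}{12}\bigl(1+\frac{865}{38}\alpha+\frac{115}{19}\beta\bigr)$ as $e_t\to0$, in agreement with the evolution equations of Ref.~\cite{Henry}.

\section{Waveform amplitude}\label{sec:modes}

\subsection{DC memory}

Let $\nu W$ be the energy accumulated in the $m=0$ quadrupole radiation. The sources $S_{20}$ and $S_{40}$ in Eq.~\eqref{eq:S} are linear combinations of the total flux and of its $m=0$ part. After averaging and using energy balance,
\begin{equation}
\frac{\dd\hat h_{20}^{\rm DC}}{\dd t}=\frac{5}{7\sqrt6}\frac{\dd}{\dd t}(E+2W)\,,\qquad
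\frac{\dd\hat h_{40}^{\rm DC}}{\dd t}=\frac{1}{252\sqrt2}\frac{\dd}{\dd t}(E-5W)\,.
\end{equation}
The quantity $W$ is the case $q=-1$, $\Sigma=-f^{\rm ax}/2$ of Eq.~\eqref{eq:transport}. Up to a constant, $W=\mathcal W/p$ with $\mathcal W=\mathcal W_0+\alpha\mathcal W_\alpha+\beta\mathcal W_\beta$ and
\begin{align}
\mathcal W_0&=-\frac{s}{416}-\frac{15s^2}{212992}\,{}_2F_1\Bigl(1,\frac{158}{121};\frac{51}{19};-\frac{121s}{304}\Bigr)\,,\\
\mathcal W_a&=L_{-6}^{-1}\Bigl(-48f^{\rm ax}_a+96g_a\mathcal W_0-96s\rho_a\frac{\dd\mathcal W_0}{\dd s}\Bigr)\,.
\end{align}
These series converge for all $e\le1$. They begin with
\begin{equation}
\mathcal W_\alpha=-\frac{225}{832}s+\frac{2183175}{425984}s^2+\dots\,,\qquad
\mathcal W_\beta=-\frac{45}{1768}s+\frac{5739885}{3620864}s^2+\dots\,.
\end{equation}
The memory accumulated since an initial time $t_i$ is therefore
\begin{equation}\label{eq:DC}
\hat h_{20}^{\rm DC}=-\frac{5}{14\sqrt6}\left[\frac{1-s+2\alpha-4\mathcal W}{p}\right]_{t_i}^{t},\qquad
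\hat h_{40}^{\rm DC}=-\frac{1}{504\sqrt2}\left[\frac{1-s+2\alpha+10\mathcal W}{p}\right]_{t_i}^{t},
\end{equation}
where the two endpoints are related by Eqs.~\eqref{eq:pofs}. The eccentricity need not be small at either of them. This matters because a binary that is mildly eccentric in band was very eccentric in its past.

Without tides, Eq.~\eqref{eq:DC} integrates the same sources as Ref.~\cite{Favata}. For a circular inspiral from infinite separation it gives $H_{20}^{\rm DC}=-\frac{5}{14\sqrt6}(1-18\mup x^5)$. The neglected terms, including the modes $\ell\ge6$, are of relative 1PN order.

\subsection{Oscillatory memory}

Insert Eq.~\eqref{eq:ychi} and $y'=K^{-1}\dd y/\dd\chi$ into Eqs.~\eqref{eq:z} and~\eqref{eq:S}. To linear order in the tides,
\begin{equation}\label{eq:Gamma}
y^{-2}\,\ex^{\di m\phi}S_{\ell m}=\sum_{|j|\le10}\Gamma_j^{\ell m}\,\ex^{\di j\chi}
\end{equation}
is a finite sum whose coefficients are polynomials in $e$. The factor $y^{-2}$ is exactly the one in $\dd t=p^{3/2}K\dd\chi/y^2$. This is the advantage of $\chi$ over the mean anomaly, in which the sum would be infinite.

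Oscillatory memory integrals may be evaluated with the current orbital elements. The relative error is the ratio of the oscillation period to the radiation-reaction time (Appendix~C of Ref.~\cite{Ebersold}). We obtain
\begin{subequations}\label{eq:osc}
\begin{align}
\hat h^{\rm osc}_{\ell m}&=-\frac{\di\nu K}{p^{7/2}}\,\ex^{-\di m\phi}\sum_{|j|\le10}\frac{\Gamma^{\ell m}_j\,\ex^{\di j\chi}}{j-mK}\qquad(m\neq0)\,,\\
\hat h^{\rm osc}_{\ell0}&=\frac{\nu K}{p^{7/2}}\Bigl[\Gamma_0^{\ell0}\,(\chi-l)-\di\sum_{0<|j|\le10}\frac{\Gamma_j^{\ell0}}{j}\,\ex^{\di j\chi}\Bigr]\,.
\end{align}
\end{subequations}
Except for the terms $j=m\ne0$, these contributions are of 2.5PN order. The leading-order sources therefore give all the memory that oscillates on the orbital timescale, through relative 2.5PN order.

The terms $j=m\neq0$ vary as $\ex^{-\di mk\chi}$ and have the small denominator $mk$. In it we must keep the 1PN advance,
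\begin{equation}\label{eq:k}
k=\frac3p+15\alpha\Bigl(1+\frac32s+\frac18s^2\Bigr)+\dots\,.
\end{equation}
Their coefficients are $\Gamma_2^{22}=12\sqrt5\,\Gamma_2^{42}=\gamma_2/42$ and $\Gamma_4^{44}=-\gamma_4/(144\sqrt{35})$. Here $\gamma_2$ and $\gamma_4$ are the averages over $\chi$ of $y^2y'A_0(y'A_2-2\di B)\ex^{-2\di\chi}$ and $y^2(y'A_2-2\di B)^2\ex^{-4\di\chi}$:
\begin{subequations}\label{eq:gammas}
\begin{align}
\gamma_2={}&-13s-2s^2+\alpha\bigl(448s+1356s^2+\tfrac{28455}{32}s^3+\tfrac{1595}{16}s^4\bigr)\nn\\
&+\beta\bigl(124s+836s^2+\tfrac{7915}{8}s^3+\tfrac{1855}{8}s^4+\tfrac{345}{64}s^5\bigr)\,,\\
\gamma_4={}&-s^2\Bigl[\tfrac{25}{4}+\alpha\bigl(\tfrac{8113}{4}+3161s+\tfrac{3931}{8}s^2\bigr)+\beta\bigl(\tfrac52+\tfrac{29}{2}s+\tfrac{79}{8}s^2+\tfrac{15}{32}s^3\bigr)\Bigr]\,.
\end{align}
\end{subequations}
Tides change $k$ by a relative amount of order $x^4$, and the numerators by one of order $x^5$. The leading tidal effect thus comes from the denominator. For the dominant mode,
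\begin{equation}\label{eq:slow}
H_{22}^{\rm slow}=-\frac{\di\nu\,e_t^2(13+2e_t^2)}{252\,\eta^5}\,\ex^{2\di v}\left[x^{3/2}-\frac{15\mup\,x^{11/2}}{\eta^8}\Bigl(1+\frac32e_t^2+\frac18e_t^4\Bigr)\right],
\end{equation}
where each term in the bracket has corrections of relative order $x$. The tidal term is of relative 0.5PN order. It formally precedes the 1PN and tail corrections of Ref.~\cite{Henry}, although its coefficient is small. The sources of the odd-$m$ memory carry an extra factor $x^{1/2}$, so the modes above contain all the memory at this order. The tidal terms of Eqs.~\eqref{eq:gammas} are only part of the next correction, which also involves the PN corrections to $k$ and to the point-mass sources.

At lowest order in eccentricity and without tides, we recover $H_{22}^{\rm slow}=-\frac{13}{252}\di\nu e_t^2x^{3/2}\ex^{2\di l}$ and $H_{20}^{\rm osc}=-\frac{32\sqrt6}{7}\nu e_tx^{5/2}\sin l$. These agree with Eqs.~(33) and (34) of Ref.~\cite{Ebersold}.

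\subsection{Memory in the angular momentum flux}

The DC and slow terms are of 0PN and 1.5PN order, so they could alter the flux well before 2.5PN order. The averaged memory term is known to vanish for point masses at leading order~\cite{LoutrelYunes,Trestini}. To include PN and tidal corrections, we start from
\begin{equation}
\cG=-\frac{4\nu^2}{5}\sum_{\ell,m}m\,{\rm Im}\Bigl[\frac{\dd\hat h_{\ell m}}{\dd t}\,\overline{\hat h_{\ell m}}\Bigr]
\end{equation}
and write $\hat h=\hat h^{\rm nm}+\hat h^{\rm mem}$, where ``nm'' is the non-memory part. The DC memory has $m=0$ and drops out at every PN order. Integration constants in the other modes contribute total derivatives. Two kinds of terms remain.

The first are the cross terms. Integrating by parts over a radial period turns them into $2\,{\rm Im}\bigl[\overline{\hat h^{\rm nm}}\,\dd\hat h^{\rm mem}/\dd t\bigr]$. The memory now enters only through its source, with no enhancement. Through 2.5PN order only the leading $(2,\pm2)$ modes contribute, and the next terms are of 3.5PN order. Since $\hat h^{\rm nm}_{22}=-\partial^2\bar Z_2/(4p)$, the integrand is proportional to
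\begin{equation}
{\rm Im}\bigl(z_0\bar z_2\,\partial^2Z_2\bigr)=y^4y'A_0\bigl(y'^2A_2C_2-2BC_1\bigr)\,.
\end{equation}
This is odd in $y'$, tides included, so its average vanishes.

The second are the terms quadratic in the memory. The fast harmonics contribute at 5PN order. The slow ones have amplitude proportional to $1/k$ and frequency $mkn$. Summing over $(2,\pm2)$, $(4,\pm2)$ and $(4,\pm4)$ gives, at leading order,
\begin{equation}\label{eq:Gmem}
\langle\cG_{\rm mem^2}\rangle=\frac{\nu^4n}{453600\,k\,p^7}\Bigl[412\,e^4(13+2e^2)^2+\frac{625}{16}e^8\Bigr]\,.
\end{equation}
By Eq.~\eqref{eq:k}, this is a 4PN term for point masses, like the memory-of-memory terms noticed in Ref.~\cite{Ebersold}. Its tidal part scales as $x^8$, which is relative 3PN order, and is the first tidal memory contribution to the flux.

Memory therefore does not contribute to $\langle\cG\rangle$ through relative 2.5PN order. The secular equations of Ref.~\cite{Henry} need no memory correction at the order to which they are given.

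\section{Discussion on the phasing}\label{sec:phase}

The secular phase increases by $2\pi K$ per period. Hence
\begin{equation}\label{eq:phase}
\phi=\phi_c-\frac{p^{5/2}}{32\nu}\bigl(\Xi_0+\alpha\Xi_\alpha+\beta\Xi_\beta\bigr)\,,
\end{equation}
where $\Xi$ solves Eq.~\eqref{eq:transport} with $q=5/2$ and $\Sigma=5K/2$, and $K$ is given by Eq.~\eqref{eq:K}. This leading-order phase holds for all $e<1$. In terms of the instantaneous $(x,e_t)$, and up to $\cO(e_t^4)$, it reads
\begin{equation}
\phi=\phi_c-\frac{x^{-5/2}}{32\nu}\Bigl\{1-\frac{785}{272}e_t^2+3x^5\Bigl[\mup\Bigl(44-\frac{797255}{2176}e_t^2\Bigr)+\frac{\mup+\delta\,\mum}{\nu}\Bigl(2-\frac{87545}{1088}e_t^2\Bigr)\Bigr]\Bigr\}\,.
\end{equation}
Differentiating with the evolution equations of Ref.~\cite{Henry} returns $\dot\phi=x^{3/2}$, as it should.

The circular tidal term grows as $x^{5/2}$. Since $e_t^2\propto x^{-19/6}$, the eccentric tidal term decreases as $x^{-2/3}$ and is largest when the signal enters the band. Consider Case~II of Ref.~\cite{Henry}: two $1.4M_\odot$ stars with $\mup\simeq27.4$, and $e_t=0.3$ at 20~Hz. The eccentric tidal term then starts at about $5\times10^{-3}$~rad. This leading-order estimate suggests that the tidal dephasing of 7.5~rad found there is almost entirely the circular effect. It is consistent with the change of only 0.06~rad reported when the initial eccentricity is raised to 0.6.

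\section{Summary and perspectives}

We have added the nonlinear memory to the tidal waveform of eccentric binaries without expanding in eccentricity, and shown that the 2.5PN averaged fluxes receive no memory correction. We have obtained the exact parabolic limit of the leading tidal tails, a resummation that reproduces it to about one part in $10^6$, and the leading-order inspiral for every bound orbit.

Some points remain open. The PN corrections to the DC and slow memory are needed for the full 2.5PN waveform. The resummation~\eqref{eq:split} is exact through $e_t^{14}$ and, at leading order, tested at $e_t=1$, but we have not proved an error bound in between. Its relative 2.5PN part awaits a 1PN version of the Appendix. Finally, all results assume adiabatic tides, which requires the periastron passage to be slow compared with the stellar oscillations.

\appendix
\section{Computation of the parabolic tail integrals}

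Let $|\partial|$ multiply each Fourier component by $|\omega|$. For $P\to\infty$, Eqs.~\eqref{eq:sums} become
\begin{equation}\label{eq:A1}
f^{\rm T}=\frac{1}{32\pi}\sum_mc_m\int\bar z_m|\partial|z_m\,\dd T\,,\qquad
g^{\rm T}=\frac{1}{32\pi}\int{\rm Im}\bigl(\partial^2\bar Z_2\,|\partial|z_2\bigr)\dd T\,.
\end{equation}
In this Appendix $y=1+\cos v$ refers to the unperturbed parabola. Set $D=\tan\frac v2=2\sinh\theta$, so that $D^2=2/y-1$ and $T=\frac12D+\frac16D^3=\frac13\sinh3\theta$. The unperturbed moments are $Z_2=X+\di Y=(1+\di D)^4/4$ and $Z_0=(1+D^2)^2/4$.

\subsection{The nonlocal operator}

The other two roots of the cubic $T(D)=T$ are $D_\pm=2\sinh(\theta\pm2\pi\di/3)$. The only finite branch points are $T=\pm\di/3$, where $D$ is exchanged with $D_\pm$. Thus $D_-$ is analytic in the upper half $T$-plane, and $D_+$ in the lower one.

For any polynomial $F$, the sum $F(D)+F(D_+)+F(D_-)$ is a polynomial in $T$. Up to such polynomials, which the time derivatives in Eq.~\eqref{eq:A1} remove, $-F(D_-)$ and $-F(D_+)$ are the positive- and negative-frequency parts of $F(D)$. Hence $|\partial|F(D)=\di\,\partial[F(D_-)-F(D_+)]$, and
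\begin{equation}
|\partial|\,(X,\,Y,\,Z_0)\,\dd T=\sqrt3\,\Bigl(\frac{4}{y^2}+\frac{14}{y}+4,\;4D,\;\frac{4}{y^2}+\frac6y\Bigr)\dd\theta\,.
\end{equation}
The functionals~\eqref{eq:A1} are quadratic, so in their first variation $|\partial|$ can be placed on the unperturbed moments. We move the other derivatives onto the perturbations. These grow at most as $|T|^{4/3}$, so no boundary term appears:
\begin{subequations}\label{eq:var}
\begin{align}
\delta f^{\rm T}&=-\frac{\sqrt3}{16\pi}\int\dd\theta\Bigl[\Bigl(\frac{2}{y^2}+\frac7y+2\Bigr)\partial^6\delta X+2D\,\partial^6\delta Y+\Bigl(\frac{2}{3y^2}+\frac1y\Bigr)\partial^6\delta Z_0\Bigr]\,,\\
\delta g^{\rm T}&=\frac{\sqrt3}{16\pi}\int\dd\theta\Bigl[\Bigl(\frac{4}{y^2}+\frac{14}{y}+4\Bigr)\partial^5\delta Y-4D\,\partial^5\delta X\Bigr]\,.
\end{align}
\end{subequations}

\subsection{The perturbations}

The choice $\delta Z_m=Z_m$ gives $2f_0^{\rm T}$ and $2g_0^{\rm T}$. The choice $\delta Z_m=y^3\ex^{\di mv}$ gives $f_\beta^{\rm T}$ and $g_\beta^{\rm T}$.

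For the $\alpha$ terms we use Eq.~\eqref{eq:fact} at $E=0$. At fixed $v$, the inverse radius is multiplied by $1+32\alpha$, the phase is $v+\alpha\phi_1$, and the time is $(1-48\alpha)(T+\alpha T_1)$, with
\begin{equation}
\phi_1=\frac{315}{8}v+D\Bigl(\frac{187}{8}y+\frac{41}{8}y^2+\frac54y^3+\frac14y^4\Bigr)\,,\qquad
T_1=\frac{15}{2}v+D\Bigl(8+\frac72y+\frac12y^2\Bigr)\,.
\end{equation}
The constant rescalings of $Z_m$ by $1-64\alpha$ and of time by $1-48\alpha$ contribute $160f_0^{\rm T}$ to $f_\alpha^{\rm T}$ and $112g_0^{\rm T}$ to $g_\alpha^{\rm T}$. The rest follows from Eqs.~\eqref{eq:var} with $\delta Z_m=\di m\phi_1Z_m-T_1\partial Z_m$.

The derivatives are taken with
\begin{equation}
\partial y^j=-jDy^{j+2}\,,\qquad\partial(Dy^j)=(1-2j)y^{j+1}+jy^{j+2}\,,\qquad\partial v=y^2\,.
\end{equation}
Denote $y^j(a_0+a_1y+\dots)$ by $y^j[a_0,a_1,\dots]$. The square brackets in Eqs.~\eqref{eq:var} are then
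\begin{align*}
f_0:\quad& y^5\bigl[\tfrac{3520}{3},\,9120,\,-7240,\,-91140,\,113400,\,-34020\bigr]\,,\\
f_\beta:\quad& y^{10}[1224720,\,-8491280,\,-14783500,\,97135200,\,-128865870,\,66800160,\,-12162150]\,,\\
f_\alpha:\quad& \tfrac13y^6[931840,\,6024200,\,-6042610,\,-46437125,\,64490270]\\
&+y^{11}[-4017810,\,3565905,\,-16670520,\,12893580,\,-2903040]\\
&+vD\,y^7[1101100,\,2802975,\,-6906375,\,-3217725,\,8419950,\,-2806650]\,,\\
g_0:\quad& y^5[3840,\,9120,\,-20160,\,7560]\,,\\
g_\beta:\quad& y^9[553280,\,-319240,\,-6599940,\,12521700,\,-7844040,\,1621620]\,,\\
g_\alpha:\quad& y^4[-25200,\,-72540,\,666540,\,1369605,\,-3334855]\\
&+y^9[1079150,\,207300,\,1386720,\,-1547640,\,414720]\\
&+vD\,y^4[-12600,\,-122850,\,-23625,\,1190250,\,-160650,\,-1190700,\,510300]\,.
\end{align*}

\subsection{The master integrals}

We need $I_j=\int y^j\dd\theta$ and $V_j=\int vDy^j\dd\theta$ over the real line. Since $1/y=\cosh2\theta-\frac12$, we have $I_1=4\pi/(3\sqrt3)$ and $(\dd y/\dd\theta)^2=4y^2+4y^3-3y^4$. Integrating the second $\theta$-derivatives of $\ln y$ and of $y^j$ gives, for $j\geq1$,
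\begin{equation}
3I_2=2I_1+4\,,\qquad 3(j+1)I_{j+2}=(4j+2)I_{j+1}+4jI_j\,.
\end{equation}
Integrating the $\theta$-derivative of $v\,y^j\cosh\theta$ gives
\begin{equation}
3jV_{j+1}=3I_{j+1}+2I_j-(2j-1)V_j\,.
\end{equation}
Finally, $\sqrt3\,Dy\,\dd\theta=-2\,\dd\,{\rm arsinh}(\sqrt3\cos\frac v2)$. An integration by parts yields
\begin{equation}
V_1=\frac{8}{\sqrt3}\int_0^{\pi/2}{\rm arsinh}(\sqrt3\cos\psi)\,\dd\psi=\frac{8}{\sqrt3}\,{\rm Ti}_2(\sqrt3)\,.
\end{equation}
The last step holds because the derivative of $\int_0^{\pi/2}{\rm arsinh}(a\cos\psi)\,\dd\psi$ with respect to $a$ is $(\arctan a)/a$.

With these recurrences, the six brackets integrate to
\begin{align*}
f_0:\ &-\tfrac{84992}{27}\,,& g_0:\ &1024\,,\\
f_\beta:\ &-\tfrac{4538368}{11}+\tfrac{29818880}{729}I_1\,,& g_\beta:\ &\tfrac{708608}{9}-\tfrac{164003840}{19683}I_1\,,\\
f_\alpha:\ &\tfrac{138168974}{2079}-\tfrac{14679389425}{59049}I_1-\tfrac{75075}{4}V_1\,,&
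g_\alpha:\ &-\tfrac{1624853}{63}+\tfrac{745641755}{13122}I_1+\tfrac{74025}{8}V_1\,.
\end{align*}
Restoring the prefactors of Eqs.~\eqref{eq:var} and adding the rescaling terms gives Eqs.~\eqref{eq:parab}.

\end{document}
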